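\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\nn{\nabla}\def\DD{\Delta}\def\ff{\frac}\def\vv{\varepsilon}
\def\<{\langle}\def\>{\rangle}\def\d{{\rm d}}\def\e{{\rm e}}
\def\Ric{{\rm Ric}}\def\Hess{{\rm Hess}}\def\Sec{{\rm Sec}}
\def\cR{\mathcal R}\def\cQ{\mathcal Q}\def\cT{\mathcal T}\def\cO{\mathcal O}
\def\ptr{/\!/}
\allowdisplaybreaks

\title{\bf Identifying Einstein, Ricci Parallel and Locally Symmetric Manifolds without Curvature Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With no assumption on the size of the curvature, we identify Einstein, Ricci parallel and locally symmetric manifolds by pointwise inequalities for the heat semigroup. An $L^p$ commutation inequality for the Hessian characterizes Ricci parallel manifolds for every $p>1$, and its rate $o(\sqrt t)$ is optimal. The endpoint $p=1$, stated by F.-Y. Wang for all complete manifolds, fails on a Ricci flat $4$-manifold. In every order $k\ge3$ the inequality characterizes locally symmetric spaces. We also determine all complete manifolds satisfying the $L^2$ Hessian estimate, together with the best constant.
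\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected complete Riemannian manifold of dimension $d\ge2$, with volume measure $\mu$, curvature tensor $\cR$, Ricci curvature $\Ric$ and sectional curvature $\Sec$. It is Einstein if $\Ric=Kg$ for a constant $K$, Ricci parallel if $\nn\Ric=0$, and locally symmetric if $\nn\cR=0$. The second class contains the other two. A locally symmetric space has bounded curvature, but an Einstein manifold need not.

Let $X_t$ be the Brownian motion generated by $\ff12\DD$, with life time $\zeta$ and stochastic parallel transport $\ptr_t$. The heat semigroup acts on tensors by $P_tS=\E[1_{\{t<\zeta\}}\ptr_t^{-1}S(X_t)]$. We write $|\cdot|$ for the Hilbert--Schmidt norm. For $k\ge2$, $p\ge1$ and $h:(0,\infty)\times M\to[0,\infty)$, consider the inequality
\begin{equation}\tag{$I_{k,p}$}
|\nn^kP_tf-P_t\nn^kf|\le h(t,\cdot)\big\{(P_t|\nn^kf|^p)^{1/p}+|\nn^kP_tf|\big\},\quad t>0,\ f\in C_0^\infty(M).
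\end{equation}
Rates such as $h=o(\sqrt t)$ refer to $t\downarrow0$ at each fixed point of $M$.

Wang \cite{W} initiated the identification of special metrics by such inequalities. According to \cite[Theorems 7.1 and 8.1]{W}, $M$ is Ricci parallel exactly when $(I_{2,1})$ holds with $h=o(\sqrt t)$, and $\Ric=Kg$ exactly when
\begin{equation}\label{EIN}
\big|P_t|\nn f|^2-\e^{Kt}|\nn P_tf|^2\big|\le h(t,\cdot)\big\{P_t|\Hess_f|^2+|\Hess_{P_tf}|^2\big\},\quad t>0,\ f\in C_0^\infty(M)
\end{equation}
holds with $h=o(1)$. (The operator norm is used in \cite{W} for $(I_{2,1})$, which only changes $h$ by a constant factor.) Both results are stated for all complete manifolds. However, the inequalities are derived there from the Hessian estimate \cite[Theorem 4.1]{W}, which assumes bounded curvature. Cheng, Thalmaier and Wang \cite{CTW} extended that estimate to manifolds with bounded $\cR$ and $\nn\Ric$, at the cost of an additional term $P_t|\nn f|$. The recent heat kernel estimates of Han and Wang \cite{HW} also require bounded curvature. The local results of \cite{APT,CCT} need no global bound, but they control $\Hess_{P_tf}$ through $f$ and not through $\Hess_f$.

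We decide what remains true without a curvature bound, and we extend the identification to derivatives of every order. For a symmetric $2$-tensor $H$, a vector $v$ and an orthonormal basis $(e_i)$, let
\begin{align*}
(\cQ H)(a,b)&=\Ric(a,H^\#b)+\Ric(b,H^\#a)-2\sum_i\<\cR(e_i,a)b,H^\#e_i\>,\\
\cT(v)(a,b)&=(\nn_a\Ric)(b,v)+(\nn_b\Ric)(a,v)-(\nn_v\Ric)(a,b),
\end{align*}
where $\<H^\#a,b\>=H(a,b)$, and let $|\cR v|^2=\sum_{i,j}|\cR(e_i,e_j)v|^2$. If $H^\#e_i=\lambda_ie_i$, then
$\<\cQ H,H\>=2\sum_{i<j}\Sec(e_i,e_j)(\lambda_i-\lambda_j)^2$. Our results are as follows.

\paragraph{(A) Einstein manifolds.} On any complete manifold, $\Ric=Kg$ is equivalent to \eqref{EIN} with $h=o(1)$, and one may then take $h=O(t)$ (Theorem \ref{TE}).

\paragraph{(B) Ricci parallel manifolds.} Let $p>1$. On any complete manifold, $\nn\Ric=0$ is equivalent to $(I_{2,p})$ with $h=o(\sqrt t)$, and one may then take $h=O(t)$ (Theorem \ref{TR}). Neither the range of $p$ nor the rate can be improved:
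\begin{enumerate}
\item[$(B_1)$] There is a complete Ricci flat $4$-manifold on which $(I_{2,1})$ fails for every $h=o(1)$ (Theorem \ref{TC}). So the case $p=1$ is false as stated in \cite{W}.
\item[$(B_2)$] For every $p>1$, $(I_{2,p})$ holds with $h=O(\sqrt t)$ on each compact manifold with nondegenerate Ricci tensor, Ricci parallel or not (Proposition \ref{PS}).
\end{enumerate}

\paragraph{(C) Locally symmetric spaces.} Let $k\ge3$ and $p\ge1$. Then $\nn\cR=0$ is equivalent to $(I_{k,p})$ with $h=o(\sqrt t)$, and one may then take $h=O(t)$ (Theorem \ref{TS}).

\paragraph{(D) Hessian estimate.} Let $c\in\R$. The estimate $|\Hess_{P_tf}|^2\le\e^{ct}P_t|\Hess_f|^2$ holds for all $t\ge0$ and $f\in C_0^\infty(M)$ if and only if, at every point and for all $v$ and $H$,
\begin{equation}\label{CD}
\ff13|\cR v|^2+\<\cT(v),H\>+\<\cQ H,H\>+c|H|^2\ge0
\end{equation}
(Theorem \ref{TH}). In \cite{W} this estimate was obtained for Einstein manifolds of bounded curvature. Condition \eqref{CD} holds with some $c$ on every manifold in $(B_2)$.

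\medskip
Section 2 contains local estimates for $P_t$. The main one is a Poincar\'e inequality modulo parallel vector fields, whose constant is beaten by the probability of leaving a large domain. Section 3 proves (D) and $(B_2)$. Section 4 treats Einstein and Ricci parallel manifolds, Section 5 treats locally symmetric spaces, and Section 6 constructs the example in $(B_1)$.

\section{Local estimates of $P_t$}

\subsection{Commutation formulas}

Let $\square=\DD-2\partial_t$, where $\DD={\rm tr}\,\nn^2$ on tensors. We use the standard identities (see e.g. \cite[Section 2]{CTW})
\begin{equation}\label{COM}
\DD\nn f-\nn\DD f=\Ric^\#\nn f,\qquad \DD\Hess_f-\Hess_{\DD f}=\cQ\Hess_f+\cT(\nn f).
\end{equation}
For a time dependent tensor $\Theta$, $p\in(1,2]$ and $\psi=(|\Theta|^2+\delta)^{1/2}$ with $\delta>0$, the chain rule and $|\nn\psi|\le|\nn\Theta|$ give
\begin{equation}\label{KATO}
\square\psi^p\ge p\psi^{p-2}\big\{(p-1)|\nn\Theta|^2+\<\Theta,\square\Theta\>\big\}.
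\end{equation}

\begin{lem}\label{L0}
Let $f\in C_0^\infty(M)$ and $\nn^kf(x)=0$. Then at $x$, for every $p\ge1$,
$$|\nn^kP_tf|=O(t),\qquad (P_t|\nn^kf|^p)^{1/p}=O(\sqrt t).$$
If moreover $(I_{k,p})$ holds with $\liminf_{t\downarrow0}t^{-1/2}h(t,x)=0$, then $\nn^k\DD f=\DD\nn^kf$ at $x$.
\end{lem}

\begin{proof}
The first bound holds since $P_tf$ is smooth up to $t=0$. For an integer $m\ge p/2$, the function $\phi=|\nn^kf|^{2m}$ has $\DD^j\phi(x)=0$ for $j<m$. So $P_t\phi(x)=O(t^m)$, and H\"older's inequality gives the second bound. Finally, divide $(I_{k,p})$ by $t$ and use
$\nn^kP_tf-P_t\nn^kf=\ff t2(\nn^k\DD f-\DD\nn^kf)+o(t)$.
\end{proof}

In the rest of this section $\Ric\ge-\kappa g$ for a constant $\kappa\ge0$. We recall three facts.
\begin{enumerate}
\item[(F1)] $\zeta=\infty$, and $|\nn P_t\phi|\le\e^{\kappa t/2}P_t|\nn\phi|$ for bounded Lipschitz $\phi$; see \cite{W14}.
\item[(F2)] There is a smooth proper $\varrho:M\to[0,\infty)$ with $|\nn\varrho|+|\DD\varrho|\le C_0$; see \cite[Theorem I.4.2]{SY}. Cutting off $\varrho/n$ gives $\chi_n\in C_0^\infty(M;[0,1])$ with $\{\chi_n=1\}\uparrow M$ and $|\nn\chi_n|+|\DD\chi_n|\le C/n$.
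\item[(F3)] For $x\in M$, a bounded set $\Omega$ and $T>0$, the heat kernel satisfies $\e^{-C/t}\le p_t(x,y)\le\e^{C/t}$ for $y\in\Omega$ and $t\le T$; see \cite{LY}.
\end{enumerate}

\subsection{A Bernstein type estimate}

The following is Bernstein's method, applied to a power $p$ close to one.

\begin{lem}\label{L1}
Let $p\in(1,2]$. Let $V_t$ be a tensor field, smooth and bounded on $[0,T]\times M$, with $|\square V|\le a|V|$, and put $H_t=\nn V_t$. Let $\phi\in C_0^\infty(M)$ satisfy $|\phi|+|\nn\phi|+|\DD\phi|\le b$, and assume $|\square H|\le b|H|$ on ${\rm supp}\,\phi$. Then for a constant $C=C(a,b,p,T)$,
$$|\phi H_t|^p\le CP_t\big(|H_0|^p+|V_0|^p\big),\quad t\in[0,T].$$
\end{lem}

\begin{proof}
For some $C_1=C_1(b,p)>0$,
\begin{align*}
\<\phi H,\square(\phi H)\>&=\phi^2\<H,\square H\>+(\phi\DD\phi-2|\nn\phi|^2)|H|^2+2\<H,\nn_{\nn\phi}(\phi H)\>\\
&\ge-(p-1)|\nn(\phi H)|^2-C_1|H|^2.
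\end{align*}
Take $A^2=C_1/(p-1)$ and $\Theta=(\phi H,AV)$. Since $|\nn\Theta|^2=|\nn(\phi H)|^2+A^2|H|^2$, \eqref{KATO} gives $\square\psi^p\ge-pa\psi^p$. As $\psi$ is bounded and $\zeta=\infty$, It\^o's formula yields $\psi_t^p\le\e^{pat/2}P_t\psi_0^p$. Let $\delta\to0$.
\end{proof}

\subsection{A Poincar\'e inequality modulo parallel vector fields}

\begin{lem}\label{L2}
Let $x\in M$, $p\in(1,2]$ and $T>0$. There are a bounded open set $D\ni x$ and a constant $C$ with the following properties. The exit time $\tau$ of $X_t$ from $D$, for $X_0=x$, satisfies
\begin{equation}\label{EX}
\P(\tau\le t)^{1-1/p}\le\e^{-1/t},\quad t\in(0,T].
\end{equation}
For each $f\in C_0^\infty(M)$ there is a parallel vector field $\xi$ on $M$, possibly zero, such that
\begin{equation}\label{PO}
\E\big[1_{\{\tau\le t\}}|\nn f-\xi|^p(X_t)\big]\le Ct^{p/2}P_t|\Hess_f|^p(x),\quad t\in(0,T].
\end{equation}
\end{lem}

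\begin{proof}
Write $\|S\|_t=(P_t|S|^p(x))^{1/p}$.

{\bf (a)} Exhaust $M$ by bounded connected smooth domains $\Omega_j\ni x$. The values at $x$ of the parallel fields on $\Omega_j$ form a decreasing sequence of subspaces, which stabilizes. So on some $\Omega=\Omega_j$ every parallel field extends to a parallel field on $M$. By Rellich's theorem and the usual compactness argument, there is a constant $C$ such that for each $f$ some parallel $\xi$ satisfies
$$\int_\Omega\phi^p\,\d\mu\le C\int_\Omega|\Hess_f|^p\,\d\mu,\qquad \phi:=|\nn f-\xi|.$$
By (F3), $\|1_\Omega\phi\|_t\le\e^{C/t}\|\Hess_f\|_t$ and $\|1_\Omega\|_t\ge\e^{-C/t}$.

{\bf (b)} The function $\phi$ is bounded and Lipschitz, with $|\nn\phi|\le|\Hess_f|$ a.e. Put $m_t=P_t\phi(x)$. Then $\phi(X_t)-m_t$ is a stochastic integral with quadratic variation $\int_0^t|\nn P_{t-s}\phi|^2(X_s)\d s$. By (F1),
$$|\nn P_{t-s}\phi|(X_s)\le\e^{\kappa T/2}\,\E\big[|\Hess_f|(X_t)\,\big|\,\mathcal F_s\big].$$
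The Burkholder--Davis--Gundy and Doob inequalities therefore give
\begin{equation}\label{P1}
\|\phi-m_t\|_t\le C\sqrt t\,\|\Hess_f\|_t.
\end{equation}
Since $m_t\|1_\Omega\|_t\le\|1_\Omega\phi\|_t+\|\phi-m_t\|_t$, part (a) provides $C_1$, independent of $f$ and $t\le T$, with
\begin{equation}\label{P2}
m_t\le\e^{C_1/t}\|\Hess_f\|_t.
\end{equation}

{\bf (c)} Let $D=\{\varrho<\varrho(x)+C_0T+r\}$. By (F2) and the exponential martingale inequality, $\P(\tau\le t)\le\e^{-r^2/(2C_0^2t)}$ for $t\le T$. Choose $r$ so large that \eqref{EX} holds and $\P(\tau\le t)\le\e^{-(pC_1+1)/t}$. The left side of \eqref{PO} is at most $2^pm_t^p\,\P(\tau\le t)+2^p\|\phi-m_t\|_t^p$. Now apply \eqref{P1} and \eqref{P2}.
\end{proof}

\section{Hessian estimates}

The proof of the next theorem follows the Bakry--\'Emery scheme one order higher; compare the $\Gamma_3$ conditions of \cite{LNP}. The additional observation is that the Ricci identity keeps $\nn\Hess_f$ away from zero, and this can absorb the term $\cT(\nn f)$.

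\begin{thm}\label{TH}
For any $c\in\R$, the following are equivalent:
\begin{enumerate}
\item[$(1)$] $|\Hess_{P_tf}|^2\le\e^{ct}P_t|\Hess_f|^2$ for all $t\ge0$ and $f\in C_0^\infty(M)$.
\item[$(2)$] \eqref{CD} holds for all $x\in M$, $v\in T_xM$ and symmetric $2$-tensors $H$ at $x$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $x$, and let $v=\nn f(x)$ and $r_{ijl}=\<\cR(e_i,e_j)v,e_l\>$. Let $S$ be the symmetrization of $\nn^3f(x)$. The Ricci identity gives $(\nn^3f-S)_{ijl}=\ff13(r_{ijl}+r_{ilj})$, and the first Bianchi identity gives $\sum r_{ijl}r_{ilj}=\ff12|\cR v|^2$. Hence
\begin{equation}\label{RI}
|\nn\Hess_f|^2=|S|^2+\ff13|\cR\nn f|^2.
\end{equation}
For $u_t=P_tf$ and $H_t=\Hess_{u_t}$, \eqref{COM} implies
\begin{equation}\label{G3}
\ff12\square|H|^2=|\nn H|^2+\<\cT(\nn u),H\>+\<\cQ H,H\>.
\end{equation}

{\bf (a)} $(1)\Rightarrow(2)$. Differentiating (1) at $t=0$ gives $\ff12\square|H|^2+c|H|^2\ge0$ at $t=0$. Using a polynomial in normal coordinates, choose $f$ with prescribed $\nn f(x)$ and $\Hess_f(x)$, and with $S=0$. Then \eqref{RI} and \eqref{G3} give \eqref{CD}.

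{\bf (b)} $(2)\Rightarrow(1)$. Taking $v=0$ and $H=e_1\otimes e_1$ shows $\Ric\ge-\ff c2g$. So (F2) is available, and Bochner's formula gives
$$\mu(|\Hess_u|^2)\le\mu((\DD u)^2)+\ff{|c|}2\mu(|\nn u|^2),\quad u\in C_0^\infty(M).$$
By essential self-adjointness this extends to the $L^2$ domain of $\DD$. Thus $\sup_t\mu(|H_t|^2)<\infty$. By \eqref{CD}, \eqref{RI} and \eqref{G3},
$$w_t:=\big(\e^{-ct}|H_t|^2-P_t|H_0|^2\big)^+$$
satisfies $\square w\ge0$ weakly, with $w_0=0$. As in Li's $L^1$ uniqueness theorem \cite{Li}, we conclude from
$$\mu(\chi_nw_t)\le\ff12\int_0^t\mu(w_s\DD\chi_n)\,\d s\to0\quad(n\to\infty)$$
that $w=0$.
\end{proof}

\paragraph{Remark 3.1.} On a Ricci parallel manifold the best constant is $c=-\inf_{|H|=1}\<\cQ H,H\>$. It equals $0$ when $\Sec\ge0$. It equals $2d$ on hyperbolic space, where \cite[Theorem 4.1(2)]{W} gives $4(d-1)$.

On a surface with Gauss curvature $K$ we have $|\cR v|^2=2K^2|v|^2$, the tensor $\cT(v)$ is traceless with $|\cT(v)|^2=2|\nn K|^2|v|^2$, and $\<\cQ H,H\>=4K|H-\ff12({\rm tr}H)g|^2$. So \eqref{CD} becomes
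$$c\ge0,\qquad 3|\nn K|^2\le4K^2(c+4K).$$
In particular, every metric $C^3$-close to the round $2$-sphere satisfies the estimate with $c=0$.

\begin{prp}\label{PS}
Let $M$ be compact, with $|\cR v|>0$ for all $v\ne0$; this is the case if $\Ric$ is nondegenerate. Then \eqref{CD} holds for some $c$. Moreover, for any $p>1$ and $T>0$ there is a constant $C$ such that
$$|\Hess_{P_tf}-P_t\Hess_f|\le C\sqrt t\,(P_t|\Hess_f|^p)^{1/p},\quad t\in[0,T],\ f\in C^\infty(M).$$
\end{prp}

\begin{proof}
By compactness $|\cR v|^2\ge a|v|^2$ for some $a>0$, which gives the first claim. For the second we may assume $p\le2$. Apply \eqref{KATO} to $\Theta=H$. By \eqref{COM}, \eqref{RI} and Young's inequality,
$$\square\psi^p\ge a'\psi^{p-2}|\nn u|^2-C\psi^p$$
for some $a'>0$. Put $N^p=P_t\psi_0^p$. Differentiating $s\mapsto P_s\psi_{t-s}^p$, we obtain
$$P_s\psi_{t-s}^p\le CN^p,\qquad\int_0^tP_s\big(\psi_{t-s}^{p-2}|\nn u_{t-s}|^2\big)\d s\le CN^p.$$
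By the Cauchy--Schwarz and Jensen inequalities,
$$\int_0^tP_s|\nn u_{t-s}|\,\d s\le CN^{p/2}\Big(\int_0^tP_s\psi_{t-s}^{2-p}\,\d s\Big)^{1/2}\le C\sqrt t\,N,$$
and $\int_0^tP_s|H_{t-s}|\d s\le CtN$. Insert these bounds into Duhamel's formula
$$H_t-P_tH_0=-\ff12\int_0^tP_s\big(\cQ H_{t-s}+\cT(\nn u_{t-s})\big)\d s,$$
and let $\delta\to0$.
\end{proof}

\section{Identifications of Ricci parallel and Einstein manifolds}

\begin{thm}\label{TR}
The following are equivalent:
\begin{enumerate}
\item[$(1)$] $\nn\Ric=0$.
\item[$(2)$] For any $p>1$, $x\in M$ and $T>0$ there is a constant $C$ such that, for $t\in(0,T]$ and $f\in C_0^\infty(M)$,
$$|\Hess_{P_tf}-P_t\Hess_f|(x)\le CtP_t|\Hess_f|(x)+C\e^{-1/t}\big(P_t|\Hess_f|^p(x)\big)^{1/p}.$$
\item[$(3)$] For some $p\ge1$, $(I_{2,p})$ holds with $\liminf_{t\downarrow0}t^{-1/2}h(t,x)=0$ for every $x$.
\end{enumerate}
\end{thm}

\begin{thm}\label{TE}
For any $K\in\R$, the following are equivalent:
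\begin{enumerate}
\item[$(1)$] $\Ric=Kg$.
\item[$(2)$] For any $x\in M$ and $T>0$ there is a constant $C$ such that, for $t\in(0,T]$ and $f\in C_0^\infty(M)$,
$$0\le P_t|\nn f|^2(x)-\e^{Kt}|\nn P_tf|^2(x)\le CtP_t|\Hess_f|^2(x).$$
\item[$(3)$] \eqref{EIN} holds with $\liminf_{t\downarrow0}h(t,x)=0$ for every $x$.
\end{enumerate}
\end{thm}

In both theorems the new implication is $(1)\Rightarrow(2)$. The converse arguments are essentially those of \cite{W}.

Assume $\nn\Ric=0$, so that $\Ric$ is bounded. Fix $x$, $p\in(1,2]$ and $T$, and take $D,\tau,\xi$ from Lemma \ref{L2}. Constants below may depend on $x,p,T$, but not on $f$ or $t\le T$. Put
$$H_t=\Hess_{P_tf},\qquad \hat H_s=\ptr_s^{-1}H_{t-s}(X_s),\qquad \sigma=t\wedge\tau.$$
Let $U_s$ solve $\dot U_s=-\ff12U_s\ptr_s^{-1}\cQ\ptr_s$ with $U_0=I$. Since $\cQ$ is bounded on $D$,
\begin{equation}\label{U}
|U_s-I|\le Cs,\qquad|U_s^{-1}|\le C,\qquad s\le\sigma.
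\end{equation}
By \eqref{COM}, $\square H=\cQ H$. Hence $U_{s\wedge\sigma}\hat H_{s\wedge\sigma}$ is a bounded martingale, as in the localized derivative formulas of \cite{APT,CCT}. The next lemma controls its terminal value.

\begin{lem}\label{L3}
$\E|\hat H_\sigma|^p\le CP_t|\Hess_f|^p(x)$.
\end{lem}

\begin{proof}
Let $V_s=\nn P_sf-\xi$, so that $\nn V_s=H_s$. Since $\xi$ is parallel, $\Ric^\#\xi=0$, and therefore $\square V=\Ric^\#V$. By (F1), $V$ is bounded. Apply Lemma \ref{L1} with $\phi=1$ on $\bar D$. Together with the strong Markov property, it gives
$$\E\big[1_{\{\tau<t\}}|\hat H_\tau|^p\big]\le C\,\E\big[1_{\{\tau<t\}}\big(|\Hess_f|^p+|\nn f-\xi|^p\big)(X_t)\big].$$
Now use \eqref{PO}. On $\{\tau\ge t\}$ we simply have $|\hat H_\sigma|=|\Hess_f|(X_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TR}]
Clearly (2) implies (3).

{\bf (a)} $(1)\Rightarrow(2)$. We may assume $p\le2$. We have $H_t(x)=\E[U_\sigma\hat H_\sigma]$ and $P_tH_0(x)=\E\hat H_t$. So \eqref{U} gives
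$$|H_t-P_tH_0|(x)\le CtP_t|H_0|(x)+C\,\E\big[1_{\{\tau<t\}}(|\hat H_\sigma|+|\hat H_t|)\big].$$
Then (2) follows from H\"older's inequality, \eqref{EX} and Lemma \ref{L3}.

{\bf (b)} $(3)\Rightarrow(1)$. Take $f$ with $\nn f(x)=v$ and $\Hess_f(x)=0$. Lemma \ref{L0} and \eqref{COM} give $\cT(v)=0$. Since $\cT(v)(v,w)=(\nn_w\Ric)(v,v)$, we get $\nn\Ric=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TE}]
Again (2) implies (3).

{\bf (a)} $(1)\Rightarrow(2)$. Take $p=2$ above. By \eqref{COM} and (F1),
$$L_s:=\ptr_s^{-1}\big(\e^{K(t-s)/2}\nn P_{t-s}f-\xi\big)(X_s),\quad s\in[0,t],$$
is a bounded martingale. Since $\ptr_s^{-1}\xi(X_s)$ is constant,
$$P_t|\nn f|^2(x)-\e^{Kt}|\nn P_tf|^2(x)=\E|L_t-L_0|^2=\E|L_\sigma-L_0|^2+\E|L_t-L_\sigma|^2.$$
The last term is at most $\E[1_{\{\tau<t\}}|L_t|^2]$, which is at most $CtP_t|\Hess_f|^2(x)$ by \eqref{PO}. Next,
$$\E|L_\sigma-L_0|^2=\int_0^t\e^{K(t-s)}\,\E\big[1_{\{s<\sigma\}}|\hat H_s|^2\big]\d s.$$
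On $\{s<\sigma\}$ we have $\hat H_s=U_s^{-1}\E[U_\sigma\hat H_\sigma|\mathcal F_s]$. By \eqref{U} and Lemma \ref{L3}, the integrand is at most $CP_t|\Hess_f|^2(x)$. This proves (2).

{\bf (b)} $(3)\Rightarrow(1)$. Take $f$ with $\nn f(x)=v$ and $\Hess_f(x)=0$. By Bochner's formula, the left side of \eqref{EIN} at $x$ is $t\,|\Ric(v,v)-K|v|^2|+o(t)$. By Lemma \ref{L0}, the right side is $h(t,x)\,O(t)$. Hence $\Ric(v,v)=K|v|^2$.
\end{proof}

\paragraph{Remark 4.1.} Letting $t\downarrow0$ in $(I_{2,p})$ at a critical point of $f$ gives $|\cQ H|\le4|H|\liminf_{t\downarrow0}t^{-1}h(t,x)$. Also $\cQ(e_1\otimes e_1)(e_2,e_2)=-2\Sec(e_1,e_2)$. So the order $O(t)$ is optimal unless $M$ is flat, and the constant in Theorem \ref{TR}(2) must depend on $x$ when the curvature is unbounded.

\section{Identification of locally symmetric spaces}

\begin{thm}\label{TS}
For any $k\ge3$, the following are equivalent:
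\begin{enumerate}
\item[$(1)$] $\nn\cR=0$.
\item[$(2)$] There is a parallel endomorphism $\cQ_k$ of the bundle of $k$-tensors such that $\nn^kP_tf=\e^{-t\cQ_k/2}P_t\nn^kf$ for all $t\ge0$ and $f\in C_0^\infty(M)$.
\item[$(3)$] For some $c\ge0$, $|\nn^kP_tf-P_t\nn^kf|\le(\e^{ct}-1)P_t|\nn^kf|$ for all $t\ge0$ and $f\in C_0^\infty(M)$.
\item[$(4)$] For some $p\ge1$, $(I_{k,p})$ holds with $\liminf_{t\downarrow0}t^{-1/2}h(t,x)=0$ for every $x$.
\end{enumerate}
\end{thm}

The commutation behind $(1)\Rightarrow(2)$ is classical; see \cite{SW}. For the converse we use a formula for $\nn\cR$, analogous to the formula for $\nn\Ric$ in \cite[Theorem 5.1]{W}.

\begin{lem}\label{L4}
Let $k\ge3$, let $v,w\in T_xM$ be orthonormal, and let $(s,y)\in\R\times v^\perp$ be Fermi coordinates along $\gamma(s)=\exp_x(sv)$. Let $f\in C_0^\infty(M)$ equal $\ff12s^{k-3}\<y,w\>^2$ near $x$. Then $\nn^kf(x)=0$ and
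$$(\nn^k\DD f-\DD\nn^kf)(v,\dots,v)=\ff{k!}3\big\<(\nn_v\cR)(w,v)v,w\big\>.$$
\end{lem}

\begin{proof}
Near $x$, $f$ is a homogeneous polynomial of degree $k-1$, and the Christoffel symbols vanish along $\gamma$. Hence $\nn^kf(x)=0$. Along $\gamma$ we have $\nn f=0$ and $\Hess_f=s^{k-3}w_s\otimes w_s$, where $w_s$ is the parallel transport of $w$. So $\DD f=s^{k-3}$ there, and $(\nn^k\DD f)(v,\dots,v)=0$.

Let $s\mapsto\gamma_i(r,s)$ be the geodesic whose initial velocity is the parallel transport of $v$ along $r\mapsto\exp_x(re_i)$. Then $J_i=\partial_r\gamma_i(0,\cdot)$ is the Jacobi field with $J_i(0)=e_i$ and $\dot J_i(0)=0$. Since $\nn f=0$ along $\gamma$,
$$(\DD\nn^kf)(v,\dots,v)=\sum_i\partial_s^k\partial_r^2f(\gamma_i(r,s))\Big|_{r=s=0}=\partial_s^k\Big(s^{k-3}\sum_i\<J_i(s),w_s\>^2\Big)\Big|_{s=0}.$$
The Jacobi equation gives
$$\sum_i\<J_i(s),w_s\>^2=1-s^2\<\cR(w,v)v,w\>-\ff{s^3}3\<(\nn_v\cR)(w,v)v,w\>+O(s^4),$$
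and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are immediate.

{\bf (a)} $(1)\Rightarrow(2)$. If $\nn\cR=0$, then for any tensor $S$ the Ricci identity expresses $\DD\nn S-\nn\DD S$ as a linear contraction of $\cR$ with $\nn S$. By induction, $\square\nn^jP_tf=\cQ_j\nn^jP_tf$ with $\cQ_j$ parallel. Apply Lemma \ref{L1} with $V_t=\nn^{j-1}P_tf$, $p=2$ and $\phi=\chi_n$. Its constant does not depend on $n$, so by induction each $\nn^jP_tf$ is bounded on $[0,T]\times M$. Thus $S_t=\e^{t\cQ_k/2}\nn^kP_tf$ is a bounded solution of $\square S=0$, and it equals $P_t\nn^kf$.

{\bf (b)} $(4)\Rightarrow(1)$. By Lemmas \ref{L0} and \ref{L4}, $\<(\nn_v\cR)(w,v)v,w\>=0$ for orthonormal $v,w$, and hence for all $v,w$. By a classical consequence of the Bianchi identities (see \cite{Be,VW}), this condition is equivalent to $\nn\cR=0$.
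\end{proof}

\section{A counterexample for $p=1$}

\begin{thm}\label{TC}
There are a constant $c_0>0$, a complete Ricci flat $4$-manifold $M$, a point $x\in M$ and times $t_n\to0$ such that, for each $t=t_n$, some $f\in C_0^\infty(M)$ satisfies
\begin{equation}\label{BAD}
|\Hess_{P_tf}-P_t\Hess_f|(x)>c_0\big\{P_t|\Hess_f|+|\Hess_{P_tf}|\big\}(x).
\end{equation}
\end{thm}

The manifold contains tiny Eguchi--Hanson bubbles going to infinity. For suitable $f$ supported in a bubble, $\Hess_{P_tf}(x)$ is negligible, while curvature prevents the cancellation that would make $P_t\Hess_f(x)$ negligible too.

\subsection{Gibbons--Hawking metrics}

We recall the construction of \cite{GH,AKL}. For $\Lambda\subset\R^3$ with $\sum_{q\in\Lambda}(1+|q|)^{-1}<\infty$, let
$$G(z)=G_\Lambda(z)=1+\sum_{q\in\Lambda}\ff1{2|z-q|},\qquad g=G|\d z|^2+G^{-1}\omega^2,$$
where $\omega$ is a connection with $\d\omega=*\d G$ on a circle bundle over $\R^3\setminus\Lambda$. Adding one point over each $q$ gives a complete Ricci flat manifold $M_\Lambda$. It has an isometric circle action with smooth quotient map $z:M_\Lambda\to\R^3$. On functions of $z$ we have $\DD=G^{-1}\DD_{\R^3}$. Thus $z_1$ is harmonic, and by \eqref{COM} the traceless tensor $Y=\Hess_{z_1}$ satisfies $\DD Y=\cQ Y$.

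The potential $G=1/|z|$ gives the flat cone $\R^4/\{\pm1\}$, with radial distance $r=2|z|^{1/2}$. On this cone $Y$ is a constant tensor of norm one. Any pole of this doubled strength produces an orbifold point of the same type.

Fix a unit vector $e\in\R^3$. The potential $\ff1{2|z-e|}+\ff1{2|z+e|}=|z|^{-1}(1+O(|z|^{-2}))$ gives the Eguchi--Hanson space $N$. It is not flat, and it is asymptotic to the cone at the rate $r^{-4}$. So on $N$, as $r\to\infty$,
$$|\cR|=O(r^{-6}),\qquad|Y|\to1,\qquad|\nn Y|=O(r^{-5}).$$

\begin{lem}\label{L5}
There are a symmetric $2$-tensor $Z$ on $N$, with $\DD Z=0$ and $|Z-Y|=O(r^{-2})$, and a function $F\in C_0^\infty(N)$ such that $\int_N\<Z,\Hess_F\>>0$.
\end{lem}

\begin{proof}
Let $W=\ff12\int_0^\infty P_t(\cQ Y)\d t$ and $Z=Y+W$. The Green function of $N$ is at most $C\,{\rm dist}^{-2}$. Hence $|W|=O(r^{-2})$ and $\DD W=-\cQ Y$, so $\DD Z=0$. Scaled elliptic estimates give $|\nn Z|=O(r^{-3})$.

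The tensor $Z$ is traceless and nonzero, so it is not parallel. Otherwise its eigenspaces would split $N$ locally into Ricci flat factors of dimension at most three, and $N$ would be flat.

Let $\psi_L=\chi(|z|/L)z_1$, where $\chi$ is a cut-off function equal to $1$ near $0$. By scaling, $\Hess_{\psi_L}$ is bounded uniformly in $L\ge1$. By \eqref{COM} and $\DD Z=0$, as $L\to\infty$,
\begin{align*}
\int\<Z,\Hess_{\DD\psi_L}\>=-\int\<Z,\cQ\Hess_{\psi_L}\>&\to-\int\<Z,\DD Y\>\\
&=\int\<\nn Z,\nn Y\>=\int|\nn Z|^2>0.
\end{align*}
The last step uses $\int\<\nn Z,\nn W\>=0$. The boundary terms in both integrations by parts are $O(r^{-2})$. Take $F=\DD\psi_L$ with $L$ large.
\end{proof}

Define $c_0$ by
\begin{equation}\label{C0}
\int_N\<Z,\Hess_F\>=4c_0\int_N|\Hess_F|.
\end{equation}
Let $\cO(\Lambda,t)\subset\R^3$ be the set of values $z(x)$ for which \eqref{BAD} holds at $x\in M_\Lambda$ with some $f$. This set is open. By the circle symmetry, \eqref{BAD} can be achieved at every point lying over it.

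\subsection{Inserting one bubble}

\begin{lem}\label{L6}
Let $\Lambda$ be finite, $q\notin\Lambda$, $B\subset\R^3$ an open ball and $t_0>0$. There is $t\in(0,t_0)$ such that $\cO(\Lambda\cup\{q\pm ae\},t)$ meets $B$ for all sufficiently small $a>0$.
\end{lem}

\begin{proof}
Translate so that $q=0$. Denote the manifold by $M_a$, its potential by $G_a$ and its tensor $Y$ by $Y_a$. The potential $G_0=G_\Lambda+1/|z|$ defines an orbifold $M_0$ with a single singular point $o$. Smoothness at $o$ refers to the local double cover.

As $a\to0$, $M_a\to M_0$ smoothly on compact subsets of $M_0\setminus\{o\}$. Distances also converge, since $\{|z|\le\delta\}$ has diameter $O(\sqrt\delta)$. In the coordinate $z/a$, the rescaled manifolds $(M_a,a^{-1}g)$ converge smoothly on compact sets to $N$, and $Y_a\to Y$ in orthonormal frames. Where $2a\le|z|\asymp s\ll1$, we have $|z|G_a=1+O(a^2s^{-2}+s)$, together with all scale invariant derivatives. So there $s^{-1}g$ differs from the flat cone by $O(a^2s^{-2}+s)$. Consequently, on a fixed neighborhood of $\{z=0\}$,
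\begin{equation}\label{NECK}
|Y_a|\le C,\qquad|\DD Y_a|=|\cQ Y_a|\le C+\ff{Ca^2}{(a+|z|)^3}.
\end{equation}

{\bf (a) Heat kernels.} Choose $x\in M_0$ over $B$ to be an interior point of a minimizing geodesic from $o$. Then $x$ is not in the cut locus of $o$. Let $\gamma$ be the unique minimizing segment from $o$ to $x$. Let $A$ be the parallel transport of $Y_0(o)$ along $\gamma$, so $|A|=1$. For small $a\ge0$, define $p_t^a$ and $\theta_t^a$ on $M_a$ by
$$P_t\phi(x)=\int\phi\,p_t^a\,\d\mu,\qquad\<A,P_tS(x)\>=\int\<\theta_t^a,S\>\,\d\mu.$$
Both satisfy the heat equation, and $|\theta_t^a|\le Cp_t^a$.

For $a>0$, the Li--Yau bound \cite{LY} gives, for every $\eta>0$,
\begin{equation}\label{GA}
p_t^a(y)\le C_\eta t^{-2}\exp\Big[-\ff{{\rm dist}(x,y)^2}{(2+\eta)t}\Big],\quad t\le1.
\end{equation}
This is uniform in $a$ and under small displacements of $x$. Interior parabolic estimates in the variables $(t,x)$ then bound time derivatives and $x$-derivatives of the kernels, uniformly in $y$. Hence, with $C(t)$ independent of $a$,
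\begin{equation}\label{UB}
|\DD p_t^a|+|\DD\theta_t^a|\le C(t),\qquad|\Hess_{P_tf}|(x)\le C(t)\,\mu(|f|).
\end{equation}

The Brownian motion on $M_0\setminus\{o\}$ neither hits $o$ nor explodes, because $z(X_t)$ is a Brownian motion in $\R^3$ run with a slower clock. By stopping outside large compact subsets of $M_0\setminus\{o\}$, we see that $p_t^a\to p_t^0$ and $\theta_t^a\to\theta_t^0$ weakly. By \eqref{GA} and parabolic regularity, the convergence is locally smooth away from $o$. The limits satisfy \eqref{GA}. Being bounded near $o$, they extend smoothly across $o$.

{\bf (b) Short time behavior.} We claim that
\begin{equation}\label{ST}
\lim_{t\downarrow0}\theta_t^0(o)/p_t^0(o)=Y_0(o).
\end{equation}
We use the leading term of the Minakshisundaram--Pleijel parametrix. Let $\rho={\rm dist}(o,\cdot)$, and let $J$ be the Jacobian of $\exp_o$. Put $\varphi_s=(2\pi s)^{-2}\e^{-\rho^2/2s}$. Let $E$ be a symmetric $2$-tensor at $o$, extended by radial parallel transport. Then
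$$\square(\varphi_sJ^{-1/2}E)=\varphi_s\DD(J^{-1/2}E),$$
and the same holds with $E$ replaced by $1$. Take a cut-off $\chi$ equal to $1$ near $\gamma$ and supported away from the cut locus. Put $\Psi_s=\chi\varphi_sJ^{-1/2}$ and
$$I(s)=\int p_{t-s}^0\Psi_s\,\d\mu,\qquad I_E(s)=\int\<\theta_{t-s}^0,\Psi_sE\>\,\d\mu,\qquad 0<s<t.$$

On ${\rm supp}\,\nn\chi$, the three functions $\rho$, ${\rm dist}(x,\cdot)$ and $\rho+{\rm dist}(x,\cdot)-\rho(x)$ have positive lower bounds. Use \eqref{GA} with $\eta$ small, and the inequality $\ff{\alpha^2}s+\ff{\beta^2}{t-s}\ge\ff{(\alpha+\beta)^2}t$. Since $I_E'=-\ff12\int\<\theta^0_{t-s},\square(\Psi_sE)\>$, and similarly for $I'$, we find $c>0$ such that
$$|I'(s)|+|I_E'(s)|\le CI(s)+C\e^{-(\rho(x)^2+c)/2t}.$$
The boundary values at $s=t$ are $I(t-)=\Psi_t(x)$ and $I_E(t-)=\Psi_t(x)\<Y_0(o),E(o)\>$. Those at $s=0$ are $I(0+)=\ff12p_t^0(o)$ and $I_E(0+)=\ff12\<\theta_t^0(o),E(o)\>$. By Gronwall's lemma, $I$ and $I_E$ vary by $O(t)\Psi_t(x)$ on $(0,t)$. This proves \eqref{ST}.

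{\bf (c) The neck.} Let $\vv=\min\{c_0,\ff14\}$. By \eqref{ST}, fix $t<t_0\wedge1$ with $|\theta_t^0(o)-mY_0(o)|<\vv m$, where $m:=p_t^0(o)>0$. For small $\delta$, and then for small $a$,
$$|\theta_t^a-mY_a|<\vv m,\qquad|p_t^a-m|<\vv m\qquad\text{on }\{|z|=\delta\}.$$
On $\{|z|<\delta\}\subset M_a$ we use Kato's inequality $\DD|S|\ge-|\DD S|$, the bounds \eqref{NECK} and \eqref{UB}, and the maximum principle. Since $\DD=G_a^{-1}\DD_{\R^3}$ on functions of $z$, a Newtonian potential serves as a barrier:
\begin{align*}
|\theta_t^a-mY_a|&\le\vv m+\int_{|z'|<\delta}\ff{G_a(z')}{4\pi|z-z'|}\Big(C(t)+\ff{Cma^2}{(a+|z'|)^3}\Big)\d z'\\
&\le\vv m+C'(t)\delta+\ff{C'ma}{a+|z|}.
\end{align*}
Here we used $G_a(z')\le C\sum_\pm|z'\pm ae|^{-1}$. Likewise $|p_t^a-m|\le\vv m+C'(t)\delta$. Fix $\delta$ so small that $C'(t)\delta\le\vv m$. Then for small $a$,
\begin{equation}\label{IN}
\Big|\ff{\theta_t^a}m-Y_a\Big|\le2\vv+\ff{C'a}{a+|z|},\qquad p_t^a\le(1+2\vv)m\qquad\text{on }\{|z|<\delta\}.
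\end{equation}

{\bf (d) The bubble.} In the metric $a^{-1}g$, and in orthonormal frames, $\theta_t^a/m$ is bounded and its Laplacian is $O(a)$. So any sequence $a\to0$ has a subsequence along which $\theta_t^a/m$ converges locally uniformly to a tensor $Z'$ on $N$ with $\DD Z'=0$. By \eqref{IN}, $\limsup_{r\to\infty}|Z'-Z|\le2\vv$. Since $|Z'-Z|$ is subharmonic, $|Z'-Z|\le2\vv$ on all of $N$.

Let $f_a$ be the function $aF$, transplanted to $M_a$. Then $\Hess_{f_a}\to\Hess_F$ in orthonormal frames, while volumes are multiplied by $a^2$. Put $b=m\int_N|\Hess_F|$. By \eqref{C0}, \eqref{IN} and \eqref{UB},
\begin{align*}
&\liminf_{a\to0}a^{-2}|P_t\Hess_{f_a}|(x)\ge(4c_0-2\vv)b\ge2c_0b,\\
&\limsup_{a\to0}a^{-2}P_t|\Hess_{f_a}|(x)\le(1+2\vv)b\le\tfrac32b,\\
&|\Hess_{P_tf_a}|(x)\le C(t)\,\mu(|f_a|)=O(a^3).
\end{align*}
Hence \eqref{BAD} holds for $f_a$ when $a$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
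{\bf (a)} Let $\Lambda$ be finite, and let $\bar B\subset\cO(\Lambda,t)$ be a closed ball. We claim that there is $\beta>0$ such that
\begin{equation}\label{STAB}
\bar B\subset\cO(\Lambda\cup\Lambda',t)\quad\text{whenever }\sum_{q\in\Lambda'}|q|^{-1}<\beta.
\end{equation}
Indeed, as $\beta\to0$ the potentials, and hence the metrics, converge smoothly on compact sets. All these manifolds are complete and Ricci flat. So the probability of leaving a large ball before time $t$ is uniformly small, by the Laplacian comparison theorem. Therefore, for fixed $f$, the quantities $P_tf$, $P_t\Hess_f$ and $P_t|\Hess_f|$ converge locally uniformly. By parabolic regularity, so does $\Hess_{P_tf}$. Since \eqref{BAD} is strict and finitely many functions $f$ suffice over $\bar B$, \eqref{STAB} follows.

{\bf (b)} Start with $\Lambda_0=\emptyset$, $\beta_0=1$ and any open ball $B_0$. At step $n\ge1$, choose $q_n\notin\Lambda_{n-1}$ with $|q_n|\ge1+2^{n+1}\max_{j<n}\beta_j^{-1}$. Lemma \ref{L6} provides $t_n<1/n$, $a_n<1$ and an open ball $B_n$ such that
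$$\bar B_n\subset B_{n-1}\cap\cO(\Lambda_n,t_n),\qquad\Lambda_n:=\Lambda_{n-1}\cup\{q_n\pm a_ne\}.$$
Let $\beta_n$ be given by \eqref{STAB} for $(\Lambda_n,t_n,\bar B_n)$.

Set $\Lambda=\bigcup_n\Lambda_n$. Then $\sum_{q\in\Lambda\setminus\Lambda_n}|q|^{-1}<\beta_n$ for each $n\ge1$. So $M_\Lambda$ is defined, and $\bar B_n\subset\cO(\Lambda,t_n)$ for all $n\ge1$. Any point $x\in M_\Lambda$ lying over $\bigcap_n\bar B_n$ has the required property.
\end{proof}

\paragraph{Remark 6.1.} The argument of \cite{W} proves $(I_{2,1})$ with $h=O(t)$ on Ricci parallel manifolds of bounded curvature. So $M_\Lambda$ has unbounded curvature, and the boundedness of $\cR$ listed among the equivalent conditions in \cite[Theorems 7.1 and 8.1]{W} must be read as a hypothesis. We do not determine which Ricci parallel manifolds of unbounded curvature satisfy $(I_{2,1})$ with $h=o(\sqrt t)$. The optimality of the rate $o(\sqrt t)$ is proved here only for $k=2$.

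\end{document}
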